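\documentclass[11pt]{article}
\usepackage{float,amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{From the Branching Curve to the Planar Map by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoxhaj and Schicho that a generic map $\PP^2\to\PP^2$ can be computed from its
branching curve. The map is read off from a nine-dimensional space of vector fields along the curve.
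\end{abstract}

\section*{Introduction}

A generic map $f:\PP^2\to\PP^2$, given by a triple $F$ of forms of degree $d$, is branched over a curve $B$ with nodes and cusps.
This note is about computing $f$ when only $B$ is known. Hoxhaj and Schicho~\cite{HS}, motivated by the recovery of a surface from
its apparent contour, gave an algorithm for this problem and showed that for $d\ge3$ the answer is unique up to coordinates in
the source plane. We give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

Over the complex numbers, uniqueness alone is a case of Chisini's conjecture settled by Kulikov~\cite{Ku99,Ku08}. It can also be
deduced from the classical uniqueness of the plane embedding of a nonsingular plane curve of degree at least four; see
\cite[Section~4]{AAL} for the task of computing that embedding. We use none of these results. For $d=2$ there are three
solutions, as has been known since Chisini~\cite{Ch}; see also~\cite{Ca}.

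For $d\ge 3$, the proof in \cite{HS} goes through a Veronese surface. The curve $B$ is first lifted to its linear normalization in
$\PP^{d(d+3)/2}$. One then finds the ideal of the Veronese surface containing the lifted curve; the case $d=3$ needs its own
algorithm and its own uniqueness proof, both based on the syzygies of that surface. Finally, osculating spaces of orders $d-1$
and $d$ at two rational points give a map from the surface to the plane, and this map is inverted.

We work instead with the nine vectors $p_j\,\partial F/\partial p_i$, where $p_0,p_1,p_2$ are the coordinates of the source plane.
Their span $T$ can be computed from $B$, because by Cramer's rule it consists of all vector fields of degree one that are tangent
to $B$ and regular on its normalization. So we know a space of $3\times3$ matrices, but not its rows and columns. These are
revealed by the quadratic relations in $T$, which are exactly the $2\times2$ minors, and the ratios within one row are
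$p_0:p_1:p_2$. The argument is the same for all $d\ge3$ and in every characteristic. It needs no Veronese ideal, free resolution,
higher osculating space or inversion of a map. Its one recurring step is that a form of degree less than $3d-3$ vanishing on the
ramification curve is zero. We have not implemented the algorithm and make no claim about running times.

Several ingredients are borrowed, although we prove what we use. The ideal quotient in Lemma~\ref{lem:H} and the idea of
intersecting linear spaces attached to two points come from~\cite{HS}. Proposition~\ref{prop:T} is a variant of the lifting of
vector fields tangent to a discriminant, familiar in singularity theory~\cite{Ar,BPW}. Infinitesimal automorphisms of the plane
were used to parametrize a Veronese surface in~\cite{GHPS}, where they are obtained from the equations of the surface.
The material for $d=2$ is classical.

Section~1 states the problem and the theorem, and Section~2 settles $d=2$. Section~3 computes $T$, Section~4 extracts the map
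from it, and Section~5 assembles the algorithm. Sections~3--5 do not use Section~2.

\section{Planar Maps and the Reconstruction Problem}

We work over a computable field $k$. Points are taken over its algebraic closure unless they are called rational.
The coordinates of the source and the target plane are columns $p=(p_0,p_1,p_2)^\top$ and $x=(x_0,x_1,x_2)^\top$.
A {\em planar map} $f:\PP^2\to\PP^2$ of {\em polynomial degree} $d\ge2$ is given by a column $F$ of three forms of degree $d$ in $k[p]$
with no common zero. We put
\[ M:=\frac{\partial F}{\partial p},\qquad J:=\det M . \]
The {\em ramification curve} $R$ is defined by $J=0$, and $B:=f(R)$ is the {\em branching curve}. As in \cite{HS}, we call $f$
{\em generic} if $R$ is a nonsingular curve, $f|_R:R\to B$ is birational, and the singularities of $B$ are ordinary nodes and cusps.
Then $\deg R=3d-3$ and $\deg B=3d(d-1)$. Since $J\ne0$, the matrix $M$ is invertible over $k(p)$.
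Two planar maps are {\em right equivalent} if they differ by a projective transformation of the source plane.

\floatname{algorithm}{Problem}
\renewcommand{\thealgorithm}{Reconstruction}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
  \Require the equation $\Delta\in k[x]$ of an irreducible curve $B$ of degree $3d(d-1)$, all of whose singularities are nodes and cusps.
  \Ensure a {\em solution}, i.e., a generic planar map with branching curve $B$, or the message that there is none.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $d\ge3$, then any two solutions are right equivalent, and Algorithm~\ref{alg:main} solves the problem.
\item If $d=2$ and $k$ is algebraically closed of characteristic zero, then a solution exists if and only if the dual curve
$\check B$ is a nonsingular cubic. In that case there are exactly three solutions up to right equivalence, given by
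formula~\eqref{eq:three}.
\end{enumerate}
\end{theorem}

Like the algorithm in \cite{HS}, ours starts from the radical of the singular locus of $B$ and calls a black box for rational
points. Remark~\ref{rem:points} shows that the points assumed in \cite{HS} suffice, and that no black box is needed if $k$ is
finite or algebraically closed.

Two standard facts will be used throughout.

\begin{lemma}\label{lem:restrict}
Let $C\subset\PP^2$ be a reduced curve of degree $n$. Every regular section of $\OO_C(m)$ is the restriction of a form of degree $m$.
If $m<n$, then this form is unique.
\end{lemma}

\begin{proof}
The kernel of $\OO_{\PP^2}(m)\to\OO_C(m)$ is $\OO_{\PP^2}(m-n)$. It always has $H^1=0$, and it has $H^0=0$ if $m<n$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $f$ be a solution, and let $P\in R$ lie over a nonsingular point of $B$. Then the image of the matrix $M(P)$ is the plane
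$\{a:\nabla\Delta(F(P))\,a=0\}$.
\end{lemma}

\begin{proof}
Euler's identity $Mp=d\cdot F$ and $J\neq0$ show that $d\ne0$ in $k$, so $M(P)$ maps $P$ to a nonzero multiple of $F(P)$.
Moreover, $R\to B$ is an isomorphism near $P$. Hence $M(P)$ maps the tangent plane of the cone over $R$ onto the tangent plane
of the cone over $B$. The image is no larger, because $\det M(P)=0$.
\end{proof}

\section{Quadratic Maps}

Here $d=2$, the field $k$ is algebraically closed of characteristic zero, and we write $p=(s,t,u)^\top$. We use biduality: the Gauss
map of an irreducible plane curve other than a line is birational onto the dual curve, and its inverse is the Gauss map of the
dual curve.

For a triple $F$ of quadratic forms and a row vector $w$, let $N(w)=w_0N_0+w_1N_1+w_2N_2$ be the symmetric matrix with
$wF=p^\top N(w)p$. Differentiation gives
\begin{equation}\label{eq:wM} wM=2\,p^\top N(w). \end{equation}
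The next lemma is a classical property of nets of conics (compare \cite{BPV}).

\begin{lemma}\label{lem:net}
The triple $F$ defines a solution if and only if $\check B$ is a nonsingular cubic with equation $\det N(w)=0$.
\end{lemma}

\begin{proof}
Let $F$ define a solution. By Lemma~\ref{lem:image} and \eqref{eq:wM}, the cubic form $\det N(w)$ vanishes on $\check B$. It is not zero,
because a net without base points contains a nonsingular conic by Bertini's theorem. The curve $\check B$ is birational to $R$, so it
has genus one. It is therefore a nonsingular cubic with this equation.

Conversely, let $w\in\check B$. The derivatives $\partial\det N/\partial w_i=\tr(\adj(N)N_i)$ do not all vanish at $w$. Hence $N(w)$ has
rank two. If $P=\kappa(w)$ spans its kernel, then $\adj N(w)$ is proportional to $PP^\top$, so the nonzero gradient of $\det N$ at $w$
is a multiple of $F(P)$. By \eqref{eq:wM}, the image of $\kappa:\check B\to\PP^2$ is the zero set of $J$. A zero of $F$ would lie in this
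set by Euler's identity, so there is none. Now $f\circ\kappa$ is the Gauss map $\check B\to B$, which is birational. Thus the zero set
of $J$ is an irreducible curve of genus one that maps birationally onto $B$. As $\deg J=3$, the curve $R$ is nonsingular.
\end{proof}

By Pl\"ucker's formulas, the dual of every irreducible sextic with nine cusps is a nonsingular cubic. It remains to list the
symmetric determinantal representations of such a cubic. They go back to Hesse; we follow the normal form argument of Vinnikov
(see \cite[Section~2]{Bu}). Choose coordinates in the target plane such that $\check B$ has the Weierstrass equation $Y^2=c(X)$ in
the chart $w=(X,Y,1)$, where $c$ is a monic cubic with distinct roots.

\begin{theorem}\label{thm:two}
For each of the three roots $e$ of $c$, write $c(X)=(X-e)((X+\beta)^2+\gamma)$ and put
\begin{equation}\label{eq:three} F=(t^2+2su,\ \ 2tu,\ \ -s^2-et^2+2\beta su+\gamma u^2)^\top . \end{equation}
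These three maps are solutions, and every solution is right equivalent to exactly one of them.
\end{theorem}

\begin{proof}
Let $F$ define a solution. Since $(0:1:0)\in\check B$, the form $F_1$ has rank two, and we may assume $F_1=2tu$. With $N_0=(m_{ij})$, the form
\[ \det N(X,Y,0)=\det(N_0)X^3+2(m_{01}m_{02}-m_{00}m_{12})X^2Y-m_{00}XY^2 \]
is a nonzero multiple of $X^3$. So, after exchanging $t$ and $u$ if necessary, $m_{00}=m_{01}=0$ and $m_{11}m_{02}\ne0$.
Rescaling $t$ and $u$ inversely and choosing a new coordinate $s$, we reach $F_0=t^2+2su$.

For these $F_0,F_1$ and arbitrary $N_2=(n_{ij})$, the determinant $\det N(X,Y,1)$ equals
\[ -n_{00}(Y+n_{12})^2+2n_{01}(X+n_{02})(Y+n_{12})-n_{01}^2n_{22}-(X+n_{11})\bigl((X+n_{02})^2-n_{00}n_{22}\bigr). \]
By Lemma~\ref{lem:net}, we have a solution exactly when this is $Y^2-c(X)$. The terms containing $Y$ give $n_{00}=-1$ and
$n_{01}=n_{12}=0$, and the remaining condition is the factorization of $c$ in the statement.

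A linear substitution fixing $F_0$ and $F_1$ preserves both factors of $F_1$ up to scalars, since only the line $u=0$ is tangent to
the conic $F_0=0$. It then has to be $\pm\mathrm{id}$, so it fixes $F_2$. Hence the three maps are inequivalent.
\end{proof}

This proves part (ii) of Theorem~\ref{thm:main}.

\section{Vector Fields along the Branching Curve}

From now on $d\ge3$ and $k$ is any computable field. In this section and the next, all objects are defined in terms of $B$ alone,
and all statements about them assume that $f$ is a solution.

Let $S:=k[x]/\langle\Delta\rangle$, with quotient field $K$, and let $I\subseteq S$ be the radical ideal of the singular locus of $B$. Define
\[ H:=\{h\in K : h \text{ is homogeneous of degree one and } hI\subseteq S\}. \]
For any nonzero form $g\in I$, the space $gH$ is the part of degree $\deg g+1$ of $\langle g\rangle:I$. So $H$ is found from generators
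of $I$ by solving a linear system. Since $f|_R$ is birational, the substitution $x=F(p)$ identifies the homogeneous elements of degree $m$
in $K$ with the rational sections of $\OO_R(md)$.

\begin{lemma}\label{lem:H}
Under this identification, $H$ is the space of forms of degree $d$ in $k[p]$.
\end{lemma}

\begin{proof}
Let $(\OO,\mm)$ be the local ring of a singular point of $B$, and let $\tilde\OO$ be its normalization. A node or cusp has
$\delta$-invariant one, so $\mm\tilde\OO\subseteq\OO$. Conversely, if $r\in k(B)$ and $r\mm\subseteq\OO$, then $r\mm\subseteq\mm$
because $\mm$ is not principal, and so $r\in\tilde\OO$ by the Cayley--Hamilton theorem. Therefore an element $h\in K$ of degree one is
regular on the normalization $R$ if and only if $hg$ is regular on $B$ for all forms $g\in I$. By Lemma~\ref{lem:restrict} for $B$,
this means $h\in H$. Now apply Lemma~\ref{lem:restrict} to $R$, noting that $d<3d-3$.
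\end{proof}

One more linear system yields the space of tangent vector fields
\[ T:=\{a\in H^3:\nabla\Delta\cdot a=0 \text{ in } K\}. \]

\begin{prop}\label{prop:T}
The map $A\mapsto MAp$ is an isomorphism $k^{3\times3}\to T$. In other words, the nine vectors
$a_{ij}:=p_j\,\partial F/\partial p_i$ form a basis of $T$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:H} and~\ref{lem:image}, $T$ consists of the columns $a$ of forms of degree $d$ that lie in the image of $M$ at almost
all points of $R$. In particular $MAp\in T$. The map is injective because $M$ is invertible over $k(p)$. If $a\in T$, then
$\adj(M)\,a$ vanishes on $R$, because $\adj(M)M=J\cdot\mathrm{id}$. Its degree is $3d-2$, so $\adj(M)\,a=J\cdot Ap$ for a constant
matrix $A$. Multiplying by $M$ gives $a=MAp$.
\end{proof}

\section{The Segre Variety and the Source Plane}

\subsection{Quadratic Relations}

Choose any basis $a_1,\dots,a_9$ of $T$, and let $w$ be a row of three indeterminates. Let $Q$ be the space of quadratic forms
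$q\in k[z_1,\dots,z_9]$ such that
\[ q(wa_1,\dots,wa_9)=0\quad\text{in } K[w], \]
and let $\Sigma\subseteq\PP^8$ be its zero set. Another basis of $T$ only changes the coordinates of $\PP^8$. In proofs we may
therefore use the basis $(a_{ij})$, with coordinates $z_{ij}$.

\begin{prop}\label{prop:Q}
The space $Q$ is spanned by the $2\times2$ minors of the matrix $(z_{ij})$. Hence $\Sigma$ is the Segre variety $\PP^2\times\PP^2$
of matrices of rank one.
\end{prop}

\begin{proof}
For a quadratic form $q$, let $\bar q(\eta,p)$ be the result of substituting $z_{ij}=\eta_ip_j$. The kernel of $q\mapsto\bar q$ is
spanned by the minors, since two distinct monomials have the same image exactly when they are the two terms of a minor.
As $wa_{ij}=(wM)_i\,p_j$, we have $q\in Q$ if and only if $\bar q(wM,p)$ vanishes on $R$. We must show that this forces $\bar q=0$.

Regard $\bar q$ as a quadratic form in the row vector $\eta$, and restrict its coefficients to $R$. By Lemma~\ref{lem:image}, $M$ has rank two
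at the generic point of $R$. Let $v\in k(R)^3$ span its kernel. The vectors $wM$ fill the plane $\eta v=0$, so
\[ \bar q=(\eta v)(\eta v')\quad\text{on } R, \]
where $v'$ is a column of rational sections of $\OO_R(2)$. The coefficients of $\bar q$ are regular, so Gauss's lemma gives
$\min_i\ord(v_i)+\min_j\ord(v'_j)\ge0$ in every local ring of $R$. Hence each column $v'_jv$ is regular, and by
Lemma~\ref{lem:restrict} it is the restriction of a column $b_j$ of quadratic forms. Now $Mb_j$ vanishes on $R$ and has degree
\[ d+1<3d-3 . \]
So $Mb_j=0$ in $k[p]^3$, and therefore $b_j=0$. Thus $v'=0$, which means that the coefficients of $\bar q$ vanish on $R$.
They have degree two, so they are zero.
\end{proof}

\subsection{Recovery of the Map}

For a rational point $y\in\Sigma$, the hyperplanes tangent to $\Sigma$ at $y$ give a subspace
\[ T_y:=\Bigl\{\sum_{\nu=1}^9\frac{\partial q}{\partial z_\nu}(y)\,a_\nu\ :\ q\in Q\Bigr\}\subseteq T . \]

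\begin{lemma}\label{lem:rank}
Let $y_1\ne y_2$ be rational points of $\Sigma$. Then $T_{y_1}\cap T_{y_2}\ne0$, and every element of this intersection has the form
$\ell\cdot M\xi$ with $\xi\in k^3$ and a linear form $\ell\in k[p]$.
\end{lemma}

\begin{proof}
If $y$ has coordinates $z_{ij}=\eta_iP_j$, then $T_y=\{MAp:\eta A=0,\ AP=0\}$. Indeed, the span of the minors is invariant under row and
column operations, so it suffices to check this for $\eta=P^\top=(1,0,0)$, where the differentials of the minors span
$z_{11},z_{12},z_{21},z_{22}$.

Let $y_1$ and $y_2$ correspond to $(\eta,P)$ and $(\eta',P')$. Take a nonzero column $\xi$ with $\eta\xi=\eta'\xi=0$ and a nonzero
row $\rho$ with $\rho P=\rho P'=0$. Then $A=\xi\rho$ gives a nonzero element of the intersection. Since $y_1\ne y_2$, one of the pairs
$\eta,\eta'$ and $P,P'$ is linearly independent. So every $A$ occurring in the intersection has rank at most one, that is,
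$Ap=\ell\cdot\xi$ for some $\ell$ and $\xi$.
\end{proof}

Fix a nonzero $a\in T_{y_1}\cap T_{y_2}$ and put
\[ U:=\{\psi\in k(B):\psi a\in T\}. \]
This space is found by solving the linear system $a\times b=0$ for $b\in T$.

\begin{theorem}\label{thm:map}
We have $\dim U=3$. If $\varphi=(\varphi_0,\varphi_1,\varphi_2)^\top$ is a basis of $U$, then up to a scalar there is exactly one nonzero
column $G$ of three forms of degree $d$ with
\begin{equation}\label{eq:G} G(\varphi)\times x=0\quad\text{in } K^3, \end{equation}
and $G$ defines a planar map that is right equivalent to $f$.
\end{theorem}

\begin{proof}
Write $a=\ell\cdot M\xi$ by Lemma~\ref{lem:rank}. Clearly $\ell'/\ell\in U$ for every linear form $\ell'$. Conversely, let $\psi a=MAp$ on $R$.
Then $M\xi\times MAp$ vanishes on $R$ and has degree
\[ 2d-1<3d-3 , \]
so it is zero in $k[p]^3$. As $M$ is invertible over $k(p)$, we get $Ap=\ell'\cdot\xi$ for a linear form $\ell'$, and $\psi=\ell'/\ell$.
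Hence $\dim U=3$ and $\varphi=Lp/\ell$ for some $L\in\mathrm{GL}_3(k)$.

Equation~\eqref{eq:G} now says that $G(Lp)=\lambda F(p)$ on $R$ for a rational function $\lambda$. Since $F$ has no zeros, $\lambda$ has no
poles, so it is constant. Since $d<3d-3$, the identity $G(Lp)=\lambda F(p)$ holds in $k[p]^3$. So the solutions of \eqref{eq:G} are exactly the
scalar multiples of $F\circ L^{-1}$.
\end{proof}

\section{The Complete Algorithm}

Once $I$ is known, every step below other than 3 and 7 is linear algebra over $k$. The algorithm reports that there is no solution
as soon as a step cannot be carried out as written or the final check fails.

\floatname{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{CurveToMap}
\begin{algorithm}[H]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
  \Require the equation $\Delta$ of a curve $B$ as in the problem, with $d\ge3$.
  \Ensure a solution, or the message that there is none.
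  \Statex
  \State {\bf Compute} $H$ and a basis $a_1,\dots,a_9$ of $T$.
  \State {\bf Compute} the space $Q$ of quadratic relations.
  \State {\bf Find} two distinct rational points $y_1,y_2\in\Sigma$ (see Remark~\ref{rem:points}).
  \State {\bf Choose} a nonzero $a\in T_{y_1}\cap T_{y_2}$.
  \State {\bf Compute} a basis $\varphi_0,\varphi_1,\varphi_2$ of $U$.
  \State {\bf Compute} a nonzero solution $G$ of \eqref{eq:G}.
  \State {\bf Check} that $G$ has no zero in $\PP^2$, and that $\det(\partial G/\partial p)$ defines a nonsingular curve and divides $\Delta(G)$.
  \State \Return the map defined by $G$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $f$ is a solution. By Sections~3 and~4, steps 1--6 can be carried out, whatever choices are made, and $G$ is right
equivalent to $f$. So $G$ passes the check. A run of the algorithm refers only to $B$, hence the same $G$ is right equivalent to every
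solution. This proves uniqueness.

Conversely, a triple $G$ that passes the check defines a finite map sending its nonsingular ramification curve onto the irreducible
curve $B$. This map of curves has degree $d(3d-3)/\deg B=1$. Hence anything the algorithm returns is a solution.
\end{proof}

\begin{remark}\label{rem:points}\rm
Step~3 is the black box: it returns two rational points or reports that they do not exist. Over a finite field it is a finite search.

In \cite{HS}, two rational points of the Veronese surface are assumed to be available. Here one of them is enough. Such a point is a
linear map $\varepsilon:H\to k$, namely evaluation at a point $P$ of the source plane. For $w\in k^3$, the vector
\[ \bigl(w\,\varepsilon(a_1),\dots,w\,\varepsilon(a_9)\bigr) \]
has coordinates $z_{ij}=(wM(P))_i\,P_j$. The matrix $M(P)$ has rank at least two, since otherwise $J$ and its derivatives would vanish
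at $P$. So two of the three unit vectors $w$ give distinct rational points of $\Sigma$.

In particular, $\varepsilon$ can be evaluation at a nonsingular rational point of $B$. Whenever such a point is at hand, for instance if $k$
is algebraically closed, this recipe replaces the black box; if it does not give two points of $\Sigma$, there is no solution.
\end{remark}

\end{document}
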